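\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\jt}{\tilde{\jmath}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
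\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intheorem}{Theorem}
\renewcommand{\theintheorem}{\Alph{intheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Comparing quadratic Chabauty methods]{Geometric and cohomological quadratic Chabauty in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus $g>1$ over a number field. We compare the geometric and cohomological quadratic Chabauty sets of $X$ with no hypothesis on the Mordell--Weil rank, the prime, or the reduction type. The geometric set is always contained in the cohomological one. It is cut out by a profinite Selmer set, and the cohomological set is its saturation under isogenies. We describe the difference by $p$-adic heights and a finite sieve. This corrects the earlier description in rank $g$, which fails on $y^2=x^6-28$ for a set of primes of positive density. For the rank $3$ curve $y^2=x^6-43$ and $p=13$, the geometric set consists exactly of the rational points, while the cohomological set is infinite.
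\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g>1$ over a number field $K$. The set $X(K)$ is finite \cite{Fal}, but no general procedure for listing it is known. The $p$-adic methods that begin with Chabauty \cite{Cha} and Coleman \cite{Col}, and were extended by Kim \cite{Kim}, try to trap it inside a computable set of $p$-adic points.

Write $J$ for the Jacobian of $X$, $r$ for the rank of $J(K)$, and $\rho$ for the rank of $\NS(J)$. Quadratic Chabauty comes in two forms. The cohomological method of Balakrishnan and Dogra \cite{BD1,BD2} uses the Selmer variety of a two-step quotient of the unipotent fundamental group of $X$. The geometric method of Edixhoven and Lido \cite{EL}, extended to number fields in \cite{CLXY}, lifts the Abel--Jacobi map $j\colon X\to J$ to a torsor $T\to J$ under a torus. It then intersects the lifted curve with the closure of the integer points of $T$.

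Duque-Rosero, Hashimoto and Spelier \cite[Theorem~8.5]{DHS} compared the two methods when $K=\Q$, the curve has a rational point, $p$ is an odd prime of good reduction, $r=g$, $\rho>1$, and $\ol{J(\Q)}$ has finite index in $J(\Q_p)$. They prove that the geometric set lies in the cohomological set. They also state that a point $x$ of the latter lies in the former exactly when $j(x)\in\ol{J(\Q)}$. The linear analogue is in \cite{HS}. More recently, Betts \cite[Theorem~C]{Bet25} identified the cohomological set with an isogeny variant of the geometric set, for $K=\Q$, good $p$ and $r=0$.

We remove all of these hypotheses. Let $p$ be any prime, let $\fP$ be any nonempty set of places of $K$ above $p$, and put $K_\fP=\prod_{v\in\fP}K_v$.

\begin{intheorem}[Comparison Theorem (Theorem~\ref{thm:comparison})]\label{thm:A}
Define $j$ by a $K$-rational divisor class of degree one. Run both methods with any Galois-stable subgroup $\Lambda$ of $\ker(\NS(J_{\ol K})\to\NS(X_{\ol K}))$. Then
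\[
X(K)\subseteq X(K_\fP)_{\Geo}\subseteq X(K_\fP)_{\Coh},
\]
and the following hold.
\begin{enumerate}[(a)]
\item The geometric set is the set given by the cohomological method when the $\Q_p$-unipotent fundamental group of $T$ is replaced by the profinite one.
\item The cohomological set is the union, over $N\geq1$, of the geometric sets attached to the maps $Nj\colon X\to J$.
\item Membership in the cohomological set amounts to solving explicit linear and quadratic equations in $J(K)\otimes\Q_p$. Membership in the geometric set amounts to solving the same equations in a finite union of lattice cosets, which a finite sieve determines.
\end{enumerate}
\end{intheorem}

Over $\Q$, part (c) gives the following statement, which covers the setting of \cite{DHS}.

\begin{intheorem}[Corollary~\ref{cor:Q}]\label{thm:B}
Let $K=\Q$, let the classes in $\Lambda$ be defined over $\Q$, let $p$ be odd, and suppose that the logarithm is injective on $J(\Q)\otimes\Q_p$. A point $x\in X(\Q_p)_{\Coh}$ lies in $X(\Q_p)_{\Geo}$ if and only if $j(x)\in\ol{J(\Q)}$ and the lift of $x$ to $T(\Z_p)$ is congruent modulo $p$ to a point of $T(\Z)$.
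\end{intheorem}

The last condition is absent from \cite{DHS}. We show that it cannot be dropped. We also show that the two methods do not succeed on the same curves.

\begin{intheorem}[Theorems~\ref{thm:43} and~\ref{thm:28}]\label{thm:C}
Let $K=\Q$ and $\Lambda=\ker(\NS(J)\to\NS(X))$.
\begin{enumerate}[(a)]
\item The curve $y^2=x^6-43$ has $g=\rho=2$, $r=3$ and good reduction at $13$. Its geometric set at $13$ equals $X(\Q)$. Its cohomological set at $13$ has nonempty interior.
\item The curve $y^2=x^6-28$ satisfies the hypotheses of \cite{DHS} for every $p\nmid42$. For a set of primes $p$ of positive density, there is a point $z\in X(\Q_p)_{\Coh}\setminus X(\Q_p)_{\Geo}$ with $j(z)\in\ol{J(\Q)}$.
\end{enumerate}
\end{intheorem}

In (a) the usual inequality $r<g+\rho-1$ fails. The rational points of both curves were already known \cite{BT}; what is new is the behavior of the two sets.

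Several ideas come from earlier work. The use of a tower of isogenies is due to Betts \cite{Bet25}. Torsors under nonsplit tori appear there and in \cite{LLM}. Proposition~\ref{prop:local} is a variant of Betts's description of N\'eron functions \cite{Bet17}, of which we give a direct proof. The passage from biextensions to heights follows \cite{MT}, \cite[Section~9.3]{EL} and \cite{DHS}. The equations in the examples are a homogeneous form of the bielliptic equations of \cite{BD1,Bia}.

\section{Overview and Set-up}

Fix $b\in\Pic^1_X(K)$ and put $j(x)=[x]-b$. If there is no such $b$, then $X(K)$ is empty. We view $\Lambda$ as a group of Rosati-symmetric endomorphisms of $J_{\ol K}$ of trace zero. Let $L/K$ be their field of definition, $d=[L:K]$, and $h_L$ the class number of $L$. Let $S$ be the $K$-torus with character group $\Lambda$. The letter $v$ denotes a finite place of $K$, and $w$ a place of $L$ above it.

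Let $\calJ$ be the N\'eron model of $J$ over $\calO_L$, and let $m_0$ be the least common multiple of the exponents of its geometric component groups. Let $\calM$ be the Poincar\'e $\G_m$-torsor, transported to $J\times J$ by $j^*\colon J^\vee\simeq J$. It extends uniquely to a biextension of $\calJ\times\calJ^0$ \cite[Expos\'e~VIII, Th\'eor\`eme~7.1]{SGA7}. We write $\otimes_1,\otimes_2$ for its partial group laws.

For $f\in\Lambda$, the torsor $(j,f\circ j)^*\calM$ has degree zero. So there is a unique $c_f\in J(L)$ such that $(j,f\circ j+c_f)^*\calM$ is trivial on $X_L$. The map $f\mapsto c_f$ is additive and Galois-equivariant.

Fix a positive multiple $m$ of $m_0h_Ld$. For $N\geq1$, let $T_N$ be the $\calO_L$-scheme whose points are the pairs
\[
t=\bigl(y,(t_f)_{f\in\Lambda}\bigr),\qquad y\in\calJ,\quad t_f\in\calM\bigl(y,\,m(f(y)+Nc_f)\bigr),\quad t_{f+f'}=t_f\otimes_2t_{f'}.
\]
Write $\xi(t)=y$ and $T=T_1$. The Galois group acts by $(\sigma t)_{\sigma f}=\sigma(t_f)$, so the generic fiber descends to an $S$-torsor $\xi\colon T_N\to J$ over $K$. For $R=\calO_K$, $\calO_v$ or $\calO_\fP=\prod_{v\in\fP}\calO_v$, put
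\[
R_L=R\otimes_{\calO_K}\calO_L,\qquad T_N(R)=T_N(R_L)^{\Gal(L/K)},\qquad S(R)=\operatorname{Hom}(\Lambda,R_L^\times)^{\Gal(L/K)}.
\]
We call these points \defi{integral}. The set $T_N(\calO_v)$ is compact. We write $\ol{T_N(\calO_K)}$ for the closure in $T_N(\calO_\fP)$.

The neutral elements for $\otimes_1$ give a base point $o\in T_N(\calO_K)$ above $0$. Taking $n$th powers for both laws gives morphisms
\[
[n]\colon T_N\to T_{nN},\qquad \xi([n]t)=n\xi(t),\qquad [n](st)=s^{n^2}[n]t\quad(s\in S).
\]
They preserve base points and integral points.

A \defi{lift} is a $K$-morphism $\jt\colon X\to T$ with $\xi\circ\jt=j$. Two lifts differ by an element of $S(K)$.

\begin{lemma}\label{lem:lift}\hfill
\begin{enumerate}[(a)]
\item The maps $T_N(\calO_K)\to J(K)$ and $T_N(\calO_v)\to J(K_v)$ are surjective. Their fibers are torsors under $S(\calO_K)$ and $S(\calO_v)$.
\item Lifts exist. For every $(x_v)\in\prod_vX(K_v)$, some lift $\jt$ has $\jt(x_v)\in T(\calO_v)$ for all $v$.
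\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_N'$ and $T_N''$ be defined with $m/d$ and $m/(dh_L)$ in place of $m$. The $h_L$th power for $\otimes_2$ maps $T''_N$ to $T'_N$. The $\otimes_2$-product of Galois conjugates gives a map $\Nm\colon T_N'(R_L)\to T_N(R)$.

The $h_L$th power of any $\G_m$-torsor over $R_L$ is trivial. So each fiber of $T_N'$ has an $R_L$-point, and its norm proves (a).

For (b), the torsor $j^*T_1''$ has a section $\iota$ over $X_L$, by the choice of the $c_f$. It spreads out over a proper model away from finitely many primes, so $\iota(x_v)$ is integral for almost all $v$. For each element of a basis of $\Lambda$, the valuations of the points $\iota(x_v)$ therefore define a fractional ideal of $L$. Its $h_L$th power is principal. Hence there is $s\in S(L)$ such that $s\,\iota^{\otimes h_L}$ is integral at every $x_v$. Take $\jt=\Nm(s\,\iota^{\otimes h_L})$. The same formula with $s=1$ always gives a lift.
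\end{proof}

\begin{definition}\label{def:geo}
A lift $\jt$ is \defi{admissible} if $\jt(X(K_v))$ meets $T(\calO_v)$ for every $v$. Put
\[
X(K_\fP)_{\Geo,N}=\{x\in X(K_\fP): [N]\jt(x)\in\ol{T_N(\calO_K)}\text{ for some admissible }\jt\}.
\]
The \defi{geometric quadratic Chabauty set} is $X(K_\fP)_{\Geo}=X(K_\fP)_{\Geo,1}$.
\end{definition}

\begin{remark}
Let $K=L=\Q$, $b\in X(\Q)$ and $m=m_0$, and let $\Lambda$ be maximal. Then $T$ is the torsor of \cite{EL}, and our set is that of \cite[Definition~2.3]{DHS}. Indeed, the lift attached there to a simple open set of a regular model is admissible. Conversely, let $\jt$ be admissible and integral at $x\in X(\Q_p)$. Complete $x$ to a family $(x_q)$ at which $\jt$ is integral. This family lies in a unique simple open set, whose lift differs from $\jt$ by signs.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:kummer} shows that local Kummer classes detect integrality. Section~\ref{sec:integer} describes $\ol{T_N(\calO_K)}$, first by Selmer sets and then by heights. Section~\ref{sec:comparison} defines the cohomological set and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:examples} proves Theorem~\ref{thm:C}.

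\section{Understanding the Kummer maps of \texorpdfstring{$T$}{T}}\label{sec:kummer}

For a pointed variety $Y$, let $\Pi_Y$ be its geometric \'etale fundamental group, and let $U_{Y,\ell}$ be the $\Q_\ell$-unipotent completion of $\Pi_Y$. For a field $F$, torsors of paths from the base point define the \defi{Kummer maps}
\[
\kappa\colon Y(F)\to H^1(F,\Pi_Y),\qquad \kappa_\ell\colon Y(F)\to H^1(F,U_{Y,\ell}).
\]
They are functorial in $Y$. For semiabelian varieties they are the usual Kummer maps. The set $H^1(F,\Pi_Y)$ is the inverse limit of the cohomology sets of the finite equivariant quotients of $\Pi_Y$, and we give it the limit topology. The map $\kappa$ is continuous on $Y(K_v)$ by Krasner's lemma.

Abbreviate $\Pi_N=\Pi_{T_N}$ and $U_{N,\ell}=U_{T_N,\ell}$. The homotopy sequence of $T_N\to J$ gives a central extension
\[
1\to\Pi_S\to\Pi_N\to\Pi_J\to1
\]
of Tate modules, and likewise for $U_{N,\ell}$. Functoriality for $S\times T_N\to T_N$ gives $\kappa(st)=\kappa(s)\kappa(t)$. The map $[n]$ acts by $n^2$ on $\Pi_S$ and by $n$ on $\Pi_J$. It therefore induces an equivariant isomorphism $U_{N,\ell}\simeq U_{nN,\ell}$.

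\begin{lemma}\label{lem:kummer}\hfill
\begin{enumerate}[(a)]
\item For $F=K$ or $K_v$, the nonempty fibers of $H^1(F,\Pi_N)\to H^1(F,\Pi_J)$ are torsors under $H^1(F,\Pi_S)$. The same holds for the unipotent completions.
\item The map $\kappa$ is injective on $T_N(K_v)$.
\item A class in $H^1(K,\Pi_S)$ whose valuations at all finite places of $L$ vanish lies in $S(\calO_K)\otimes\widehat\Z$. Such a class in $H^1(K,U_{S,\ell})$ lies in $S(\calO_K)\otimes\Q_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a central extension the fibers are orbits. Since $\Pi_J$ is abelian, each stabilizer is a quotient of $H^0(F,\Pi_J)$ \cite[I.5]{Ser}. This group is zero because $J(F)$ has finite torsion. This proves (a).

Neither $J(K_v)$ nor $L_w^\times$ has a nontrivial element divisible by every integer. So the Kummer maps of $J$ and $S$ are injective, and (b) follows from (a).

The subgroup of $L^\times/L^{\times n}$ with all valuations divisible by $n$ is an extension of $\operatorname{Cl}(L)[n]$ by $\calO_L^\times/\calO_L^{\times n}$. The class group is finite, so the limit over $n$ is $\calO_L^\times\otimes\widehat\Z$. Restriction from $K$ to $L$ is injective, because $H^0(L,\Pi_S)=0$. Taking Galois invariants gives the first claim of (c), and clearing denominators gives the second.
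\end{proof}

Fix $v$ and $\ell$. Put $B=\Q_\ell$ if $v\nmid\ell$, and $B=B_{\cris}^{\varphi=1}$ if $v\mid\ell$. Let $F/K_v$ be finite.

\begin{definition}
Two classes in $H^1(F,U_{Y,\ell})$ are \defi{linked} if they have the same image in $H^1(F,U_{Y,\ell}(B))$. Two points of $Y(F)$ are linked if their Kummer classes are. Equivalently, the unipotent torsor of paths between them has a $G_F$-fixed $B$-point.
\end{definition}

This is an equivalence relation, and morphisms preserve it. We use three facts.
\begin{enumerate}[(L1)]
\item We have $(V\otimes B)^{G_F}=0$ for $V=V_\ell J$ and for $V=\Q_\ell(1)$.
\item A class in $H^1(F,\Q_\ell(1))$ is linked to $0$ if and only if its valuation is zero.
\item If $A/F$ is semiabelian, every point of a compact subgroup of $A(F)$ is linked to $0$.
\end{enumerate}
For $v\nmid\ell$ these follow from Kummer theory and the fact that $A(F)$ has finite torsion and an open $\ell$-divisible subgroup. For $v\mid\ell$, the classes linked to $0$ form the group $H^1_e$ of Bloch and Kato. Then (L1) and (L2) follow from \cite[Corollary~3.8.4, Examples~3.9 and~3.11]{BK}. For (L3) we may enlarge $F$ and multiply the point by a nonzero integer. So we may assume that $A$ has semiabelian reduction and that the point lies in its formal group, which has finite height. By \cite[Example~3.10.1]{BK}, its Kummer class is then in the image of the Bloch--Kato exponential, which is $H^1_e$.

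By (L1) and the argument for Lemma~\ref{lem:kummer}(a), the group $H^1(K_v,U_{S,\ell}(B))$ acts freely on $H^1(K_v,U_{N,\ell}(B))$. With (L2) this gives a fourth fact.
\begin{enumerate}[(L4)]
\item If $\eta$ and $u\eta$ are linked, where $\eta\in H^1(K_v,U_{N,\ell})$ and $u\in H^1(K_v,U_{S,\ell})$, then $u$ has valuation zero over $L_w$.
\end{enumerate}

\begin{proposition}\label{prop:local}
For every $v$ and $\ell$, a point of $T_N(K_v)$ is linked to $o$ if and only if it is integral.
\end{proposition}
\begin{proof}
We first work over $F=L_w$. Let $\tau\in\calM(\calO_w)$ lie above $(y_1,y_2)$. It belongs to the compact group of integral points of the semiabelian variety $\calM|_{J\times y_2}$. By (L3), it is linked to the neutral element $o_{y_2}$ of that group. The map $y\mapsto o_y$ is a morphism $J\to\calM$, so (L3) for $J$ shows that $o_{y_2}$ is linked to $o_0$. Thus any two integral points of $\calM$ are linked.

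Now let $t\in T_N(\calO_v)$. A basis $f_1,\dots,f_k$ of $\Lambda$ identifies $T_N$ with the fiber product of $J$ and $\calM^k$ over $(J\times J)^k$. The path torsors of $T_N$ are the corresponding fiber products, since both sides are $\Q_\ell(1)^k$-torsors over a path torsor of $J$.

There is a fixed $B$-path from $0$ to $\xi(t)$ in $J$. There is also one between the images of $o$ and $t$ in $\calM^k$. Their images in $(J\times J)^k$ agree, because fixed paths are unique by (L1). They therefore define a $G_F$-fixed path from $o$ to $t$. This path is again unique by (L1). Since $G_F$ is normal in $G_{K_v}$, it is fixed by $G_{K_v}$.

Conversely, let $t$ be linked to $o$. By Lemma~\ref{lem:lift}(a), we can write $t=st'$ with $t'$ integral. Then $t$ and $t'$ are linked, so $s\in S(\calO_v)$ by (L4).
\end{proof}

\section{Integer points of the torsor}\label{sec:integer}

\subsection{Selmer sets}
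Write $U_N=U_{N,p}$, and write $\loc$ for localization at the places of $\fP$.

Let $\Sel^0(U_N)\subseteq H^1(K,U_N)$ consist of the classes that map into $J(K)\otimes\Q_p$ and are linked to the trivial class at every $v$. Let $\Sel^0(\Pi_N)\subseteq H^1(K,\Pi_N)$ consist of the classes that map into $J(K)\otimes\widehat\Z$ and whose image in $H^1(K_v,U_{N,\ell})$ is linked to the trivial class for all $v$ and $\ell$. There is a natural map $\Sel^0(\Pi_N)\to\Sel^0(U_N)$. The map $[n]$ gives a bijection $\Sel^0(U_N)\to\Sel^0(U_{nN})$.

\begin{proposition}\label{prop:dense}
The set $\Sel^0(\Pi_N)$ is the closure of $\kappa(T_N(\calO_K))$. It is compact and maps onto $J(K)\otimes\widehat\Z$. Moreover
\[
\loc\Sel^0(\Pi_N)=\kappa\bigl(\ol{T_N(\calO_K)}\bigr).
\]
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the closure. A finite equivariant quotient of $\Pi_N$ gives a torsor over $T_N$ under a finite \'etale group scheme. This torsor spreads out away from finitely many primes, so the classes of integral points are unramified outside a fixed finite set. By Hermite's theorem there are finitely many such classes. Hence $\mathcal C$ is compact. By Lemma~\ref{lem:lift}(a), it maps onto $J(K)\otimes\widehat\Z$ and is stable under $S(\calO_K)\otimes\widehat\Z$.

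The localization of $\mathcal C$ at $v$ lies in the compact set $\kappa(T_N(\calO_v))$. So $\mathcal C\subseteq\Sel^0(\Pi_N)$ by Proposition~\ref{prop:local}.

Conversely, let $\eta\in\Sel^0(\Pi_N)$. Choose $\eta'\in\mathcal C$ with the same image in $J(K)\otimes\widehat\Z$. By Lemma~\ref{lem:kummer}(a), we have $\eta=u\eta'$ with $u\in H^1(K,\Pi_S)$. By (L4), applied for all $v$ and $\ell$, every valuation of $u$ vanishes. So $u\in S(\calO_K)\otimes\widehat\Z$ by Lemma~\ref{lem:kummer}(c), and $\eta\in\mathcal C$.

Finally, both sides of the displayed equality are compact, and the image of $T_N(\calO_K)$ is dense in each.
\end{proof}

\begin{proposition}\label{prop:isogeny}
A point $t\in T(K_\fP)$ satisfies $\kappa_p(t)\in\loc\Sel^0(U_1)$ if and only if $[N]t\in\ol{T_N(\calO_K)}$ for some $N\geq1$.
\end{proposition}
\begin{proof}
If $[N]t\in\ol{T_N(\calO_K)}$, then $[N]\kappa_p(t)\in\loc\Sel^0(U_N)$ by Proposition~\ref{prop:dense}. Now apply the inverse of $[N]\colon U_1\simeq U_N$.

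Conversely, let $\kappa_p(t)=\loc\eta$ with $\eta\in\Sel^0(U_1)$. Choose $N$ so that the image of $[N]\eta$ in $J(K)\otimes\Q_p$ comes from $J(K)\otimes\widehat\Z$. By Proposition~\ref{prop:dense}, we have $[N]\eta=u\eta'$, where $\eta'$ comes from $\Sel^0(\Pi_N)$ and $u\in H^1(K,U_{S,p})$. By (L4) and Lemma~\ref{lem:kummer}(c), we have $u\in S(\calO_K)\otimes\Q_p$.

Applying $[n]$ replaces $u$ by $u^{n^2}$, which comes from $S(\calO_K)\otimes\widehat\Z$ for suitable $n$. So, after enlarging $N$, the class $[N]\eta$ comes from $\Sel^0(\Pi_N)$. Hence
\[
\kappa_p([N]t)=\kappa_p(t')\quad\text{for some }t'\in\ol{T_N(\calO_K)}.
\]

For $v\mid p$, the kernels of $\kappa_p$ on $J(K_v)$ and $S(K_v)$ are finite. Replacing $(N,t')$ by a suitable $(nN,[n]t')$, we may therefore assume that $\xi([N]t)=\xi(t')$. Then $t'=s[N]t$, and $\kappa_p(s)$ is trivial by Lemma~\ref{lem:kummer}(a). So $s$ has finite order, and one more replacement gives $t'=[N]t$.
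\end{proof}

\subsection{Heights}
Fix a locally analytic map $\psi\colon\calM(\calO_{\fP,L})\to K_\fP\otimes_KL$ that is additive for both laws and satisfies $\psi(\lambda\tau)=\log\lambda+\psi(\tau)$ for units $\lambda$.

Such a map exists for every reduction type \cite{Zar}, as we recall. The universal vector extension of $J$ parametrizes pairs $(y,\pi)$, where $\pi$ is a linear retraction of $\Lie\G_m\to\Lie(\calM|_{J\times y})$. Over $L_w$, choose a linear section of the map from the Lie algebra of this extension to $\Lie J$. It integrates to a homomorphic section $y\mapsto\pi_y$ near $0$. This section extends to $J(L_w)$, because the kernel of the extension is uniquely divisible. For $\tau\in\calM|_{J\times y}$, put $\psi(\tau)=\pi_y(\log\tau)$.

Let $W$ be the quotient of $K_\fP\otimes_KL$ by the $\Q_p$-span of $\log\calO_L^\times$. For $y_1\in J(L)$ and $y_2\in m_0h_LJ(L)$ there is $\tau\in\calM(\calO_L)$ above $(y_1,y_2)$, unique up to a unit. Setting $h(y_1,y_2)=\psi(\tau)$ and extending bilinearly, we get the \defi{height pairing} on $J(L)\otimes\Q_p$, with values in $W$. We also extend $\log\colon J(K)\to\Lie J\otimes_KK_\fP$ linearly to $J(K)\otimes\Q_p$.

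\begin{definition}
The \defi{height equations} of $t\in T_N(\calO_\fP)$ are the following equations in the unknown $a\in J(K)\otimes\Q_p$:
\begin{equation}\label{eq:height}
\log a=\log\xi(t),\qquad h\bigl(a,\,m(f(a)+Nc_f)\bigr)=\psi(t_f)\ \text{ in $W$, for all $f\in\Lambda$.}
\end{equation}
\end{definition}

Put $\Gamma=S(\calO_\fP)/\ol{S(\calO_K)}$.

\begin{lemma}\label{lem:eq}\hfill
\begin{enumerate}[(a)]
\item An element $a$ solves \eqref{eq:height} for $t$ if and only if $na$ solves it for $[n]t$.
\item If $t_i\in T_N(\calO_K)$ converge to $t$, and the $\xi(t_i)$ converge to $a$ in $J(K)\otimes\Q_p$, then $a$ solves \eqref{eq:height} for $t$.
\item If the equations of $t$ and $t'$ have a common solution, then $\xi(t)-\xi(t')$ is torsion. If moreover $t'=st$, then $s$ has finite order in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from biadditivity. Part (b) follows from the definition of $h$ and continuity. The first claim of (c) holds because $\log$ has finite kernel. If $t'=st$, the equations put $\log s$ in the $\Q_p$-span of $\log S(\calO_L)$. Averaging over $\Gal(L/K)$ puts it in the span of $\log S(\calO_K)$. So a power of $s$ lies in $\ol{S(\calO_K)}$.
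\end{proof}

\subsection{The sieve}
Let $\fm$ be a power of $p$. We call two integral points \defi{congruent} if they agree over $\calO_{\fP,L}/\fm$. Choose $\fm$ so large that both of the following groups are torsion-free: the kernel of reduction in $J(K_\fP)$, and the image in $\Gamma$ of the kernel of reduction in $S(\calO_\fP)$. This is possible because $J(K_\fP)$ and $\Gamma$ have finite torsion. If $K=L=\Q$ and $p$ is odd, then $\fm=p$ works.

Let $J(K)_\fm$ be the kernel of reduction in $J(K)$, and let $e$ be the exponent of $(\calO_{\fP,L}/\fm)^\times$.

\begin{lemma}\label{lem:period}
Let $t_0\in T(\calO_K)$ and $y\in J(K)_\fm$. Some point of $T(\calO_K)$ above $\xi(t_0)+ey$ is congruent to $t_0$.
\end{lemma}
\begin{proof}
Put $y_0=\xi(t_0)$ and $m'=m/d$. As in the proof of Lemma~\ref{lem:lift}, write $t_0=s\Nm(\tau)$ with $s\in S(\calO_K)$ and $\tau\in T_1'(\calO_L)$. For $f$ in a basis of $\Lambda$, choose $\mu_1,\mu_2\in\calM(\calO_L)$ above $(y,m'(f(y_0)+c_f))$ and $(y_0+ey,m'f(y))$. Put
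\[
\tau'_f=(\tau_f\otimes_1\mu_1^{\otimes_1e})\otimes_2\mu_2^{\otimes_2e}.
\]
This defines $\tau'\in T_1'(\calO_L)$ above $y_0+ey$. Both $y$ and $f(y)$ reduce to zero. So $\mu_1$ and $\mu_2$ reduce into copies of the group $(\calO_{\fP,L}/\fm)^\times$, which $e$ kills. Thus $\tau'$ is congruent to $\tau$, and $s\Nm(\tau')$ is the required point.
\end{proof}

\begin{definition}
For $t\in T(\calO_\fP)$, let $\Sigma(t)$ be the closure in $J(K)\otimes\Q_p$ of the set of $\xi(t_0)$, where $t_0$ runs over the points of $T(\calO_K)$ congruent to $t$.
\end{definition}

By Lemma~\ref{lem:period}, the set $\Sigma(t)$ is a finite, possibly empty, union of cosets of the lattice $eJ(K)_\fm\otimes\Z_p$. To find it, one tests a single representative of each class in $J(K)/eJ(K)_\fm$.

\begin{proposition}\label{prop:explicit}
Let $t\in T(\calO_\fP)$.
\begin{enumerate}[(a)]
\item We have $[N]t\in\ol{T_N(\calO_K)}$ for some $N$ if and only if \eqref{eq:height} has a solution.
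\item We have $t\in\ol{T(\calO_K)}$ if and only if \eqref{eq:height} has a solution in $\Sigma(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both forward implications follow from Lemma~\ref{lem:eq}(a),(b) and the compactness of $J(K)\otimes\Z_p$.

Let $a$ be a solution. Choose $N$ so that $Na$ is a limit of points of $J(K)$. Lift these points to $T_N(\calO_K)$, and let $t'$ be a limit of a subsequence of the lifts. Then $Na$ solves the equations of both $t'$ and $[N]t$. By Lemma~\ref{lem:eq}(c), replacing $(N,t')$ by a suitable $(nN,[n]t')$ gives $t'=s[N]t$. A second replacement gives $s\in\ol{S(\calO_K)}$. This proves (a).

If $a\in\Sigma(t)$, we can take $N=1$ and $t'$ congruent to $t$. Then $\xi(t)-\xi(t')$ is a torsion point in the kernel of reduction, so it vanishes. Thus $t'=st$, where $s$ is congruent to $1$ and has finite order in $\Gamma$. By the choice of $\fm$, we get $s\in\ol{S(\calO_K)}$. This proves (b).
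\end{proof}

\section{The comparison theorem}\label{sec:comparison}

Write $\Pi=\Pi_1$ and $U=U_1$, and fix a lift $\jt_0$. If $b$ is a point of $X$, we normalize by $\jt_0(b)=o$. In that case $\jt_0$ identifies $U$ with the two-step quotient of the unipotent fundamental group of $X$ attached to $\Lambda$. Indeed, the commutator map $\wedge^2V_pJ\to V_pS$ of $U$ is a nonzero multiple of the dual of the cycle class map on $\Lambda$; compare \cite[Theorem~B]{Bet25}.

\begin{definition}\label{def:coh}
Let $\Sel(U)$ be the set of classes in $H^1(K,U)$ that map into $J(K)\otimes\Q_p$ and that, at each $v$, are linked to $\kappa_p(\jt_0(x_v))$ for some $x_v\in X(K_v)$. The \defi{cohomological quadratic Chabauty set} is
\[
X(K_\fP)_{\Coh}=\{x\in X(K_\fP):\kappa_p(\jt_0(x))\in\loc\Sel(U)\}.
\]
Let $\Sel(\Pi)$ be the set of classes in $H^1(K,\Pi)$ that map into $J(K)\otimes\widehat\Z$ and have the following property. For each $v$ there is $x_v\in X(K_v)$ such that, for every $\ell$, the image in $H^1(K_v,U_{1,\ell})$ is linked to $\kappa_\ell(\jt_0(x_v))$.
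\end{definition}

\begin{remark}
For a rational base point and good reduction above $p$, this is the set of \cite[Section~2]{BD1}. At $v\nmid p$, linked means equal. At a good $v\mid p$, the set $\jt_0(X(K_v))$ is integral, so the condition is triviality over $B_{\cris}^{\varphi=1}$. This is equivalent to being crystalline, since $\varphi-1$ is bijective on $D_{\cris}$ of both graded pieces of $U$.

As in \cite{BD1}, the condition involving $J(K)\otimes\Q_p$ avoids any assumption on the Tate--Shafarevich group. Some authors drop it, or take the Zariski closure of the image of $\loc$. Either change can only enlarge the set, so the inclusions below and Theorem~\ref{thm:C} also hold for those variants.
\end{remark}

\begin{theorem}\label{thm:comparison}
We have $X(K)\subseteq X(K_\fP)_{\Geo}\subseteq X(K_\fP)_{\Coh}$. Moreover:
\begin{enumerate}[(a)]
\item $X(K_\fP)_{\Geo}=\{x\in X(K_\fP):\kappa(\jt_0(x))\in\loc\Sel(\Pi)\}$.
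\item $X(K_\fP)_{\Coh}=\bigcup_{N\geq1}X(K_\fP)_{\Geo,N}$.
\item A point $x$ lies in $X(K_\fP)_{\Coh}$ if and only if, for some admissible $\jt$, the point $\jt(x)$ is integral and its height equations have a solution. It lies in $X(K_\fP)_{\Geo}$ if and only if, for some such $\jt$, there is a solution in $\Sigma(\jt(x))$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $x\in X(K)$, apply Lemma~\ref{lem:lift}(b) to the constant family $x_v=x$. This gives an admissible $\jt$ with $\jt(x)\in T(\calO_K)$, and hence the first inclusion.

We claim that
\begin{equation}\label{eq:union}
\Sel(\Pi)=\bigcup_s\kappa(s)^{-1}\Sel^0(\Pi),\qquad \Sel(U)=\bigcup_s\kappa_p(s)^{-1}\Sel^0(U),
\end{equation}
where $s$ runs over the elements of $S(K)$ such that $s\jt_0$ is admissible.

Let $\eta\in\Sel(\Pi)$, with local points $x_v$. By Lemma~\ref{lem:lift}(b), there is $s$ such that every $s\jt_0(x_v)$ is integral. Then $s\jt_0$ is admissible, and $\kappa(s)\eta\in\Sel^0(\Pi)$ by Proposition~\ref{prop:local}. Conversely, let $s\jt_0$ be admissible and let $\kappa(s)\eta\in\Sel^0(\Pi)$. Choose $x_v$ with $s\jt_0(x_v)$ integral. By the same proposition, $\eta$ is linked to the class of $\jt_0(x_v)$. The argument for $U$ is identical, and \eqref{eq:union} follows.

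Part (a) follows from \eqref{eq:union}, Proposition~\ref{prop:dense} and Lemma~\ref{lem:kummer}(b). Part (b) follows from \eqref{eq:union} and Proposition~\ref{prop:isogeny}. The term $N=1$ in (b) gives the second inclusion. Finally, $t$ is integral whenever $[N]t$ is, so (c) follows from (b) and Proposition~\ref{prop:explicit}.
\end{proof}

\begin{corollary}\label{cor:Q}
Let $K=L=\Q$, let $p$ be odd, and suppose that $\log$ is injective on $J(\Q)\otimes\Q_p$. For $x\in X(\Q_p)_{\Coh}$, the lift $\jt$ in Theorem~\ref{thm:comparison}(c) is unique up to signs. We have $x\notin X(\Q_p)_{\Geo}$ if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $j(x)\notin\ol{J(\Q)}$;
\item the reduction of $\jt(x)$ is not in the image of $T(\Z)\to T(\F_p)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first equation in \eqref{eq:height} determines $a$. By Lemma~\ref{lem:eq}(c), two possible lifts differ by a tuple of rational numbers that are roots of unity.

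Each of (1) and (2) excludes $\jt(x)\in\ol{T(\Z)}$. Suppose that neither holds. Take $\fm=p$, so that $e=p-1$, and choose $t_0\in T(\Z)$ congruent to $\jt(x)$. The point $j(x)-\xi(t_0)$ lies in $\ol{J(\Q)}$ and reduces to zero, so it lies in the closure of $J(\Q)_\fm$. By injectivity of $\log$, we get $a\in\xi(t_0)+J(\Q)_\fm\otimes\Z_p$. This coset lies in $\Sigma(\jt(x))$ by Lemma~\ref{lem:period}, since $e$ is a unit in $\Z_p$. So $x\in X(\Q_p)_{\Geo}$.
\end{proof}

\begin{remark}\label{rem:DHS}
Under the hypotheses of \cite{DHS}, the logarithm is bijective on $J(\Q)\otimes\Q_p$. Take for $\psi$ the map built there from the Coleman--Gross height. Then Theorem~\ref{thm:comparison}(c) and \cite[Lemma~8.17]{DHS} show that our cohomological set is that of \cite[Definition~8.1]{DHS}.

The two conditions in \cite[Theorem~8.5]{DHS} together amount to (1). Their proof treats the map $t\mapsto(\xi(t),(\psi(t_f))_f)$ as injective, but this map does not see multiplication by $(p-1)$st roots of unity. Condition (2) restores that information. The inclusions proved in \cite{DHS} are not affected.
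\end{remark}

\section{Examples}\label{sec:examples}

Let $K=\Q$ and $k\in\{-28,-43\}$. Let $X$ be the curve $y^2=x^6+kw^6$ in $\mathbb P(1,3,1)$, with $\infty_\pm=(1:\pm1:0)$ and $b=\infty_+$. Put $k_1=k$, $k_2=k^2$ and $E_i\colon y^2=u^3+k_i$. In affine coordinates, the maps
\[
\phi_1=(x^2,y),\qquad\phi_2=(k/x^2,ky/x^3)
\]
induce an isogeny $\phi_*\colon J\to E_1\times E_2$ with $\phi^*\phi_*=2$.

For both values of $k$ we have $E_1(\Q)\simeq\Z$ \cite{Cas}. The curve $E_2$ is isogenous to the cubic $x^3+y^3=2k$. It therefore has rank $1$ for $k=-28$ and rank $2$ for $k=-43$; these are the entries $7$ and $86$ in the tables of \cite{Sel}.

The orders of $E_1(\F_{13})$ and $E_2(\F_{13})$ are $19,21$ for $k=-28$, and $21,9$ for $k=-43$. So $E_1$ and $E_2$ are not isogenous over $\Q$, and $\rho=2$. We take $\Lambda=\ker(\NS(J)\to\NS(X))=\Z f$. Then $L=\Q$ and $S=\G_m$. The results below hold for every allowed $m$.

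\subsection{The torsor in coordinates}
Let $C_i$ be the variety of nonzero triples $(u,y,w)$ with $y^2=u^3+k_iw^6$. With weights $(2,3,1)$, it is a symmetric $\G_m$-torsor over $E_i$ of nonzero degree. Its base point is $o=(1,1,0)$. Multiplication by $n$ lifts uniquely to a map $[n]\colon C_i\to C_i$ that fixes $o$ and satisfies $[n](\lambda t)=\lambda^{n^2}[n]t$. This map is given by the homogenized division polynomials.

Call a triple \defi{good at $q$} if it is $q$-integral and reduces to a nonsingular point of the Weierstrass curve. N\'eron's local height \cite[Theorems~VI.1.1 and~VI.4.1]{Sil} amounts to a continuous function $\nu_q\colon C_i(\Q_q)\to\mathbb R$ that vanishes on good triples and satisfies
\[
\nu_q(\lambda t)=\ord_q\lambda+\nu_q(t),\qquad\nu_q([n]t)=n^2\nu_q(t).
\]

Its $p$-adic analogue \cite{Ber} is a locally analytic function $\psi_i\colon C_i(\Q_p)\to\Q_p$. It satisfies the same two identities with $\log$ in place of $\ord_q$, where $\log p=0$. Above a point near the origin, whose logarithm with respect to $du/2y$ is $\zeta$, it is given by
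\[
\psi_i(u,y,w)=\tfrac12\log u-\tfrac12\log\bigl(\wp(\zeta)\sigma(\zeta)^2\bigr).
\]
Here $\wp\sigma^2=\sigma'^2-\sigma\sigma''$ is a series $1+\sum_{l\geq1}b_l\zeta^{6l}/(6l)!$ with $b_l\in\Z[1/6]$. So, if $p\geq7$ is a good prime and the triple is good at $p$ with $p\mid w$, then
\begin{equation}\label{eq:approx}
\psi_i(u,y,w)\equiv\tfrac12\log u\pmod{w^6}.
\end{equation}
The points of $E_i(\Q)$ represented by an everywhere good triple form a subgroup of finite index. The value of $\psi_i$ on these triples extends to a quadratic form $h_i$ on $E_i(\Q)\otimes\Q_p$.

Let $D$ be the quotient of $C_1\times C_2$ by the diagonal $\G_m$. It is a $\G_m$-torsor over $E_1\times E_2$ through the first factor. It inherits the maps $[n]$ and the functions
\[
\nu_q(t_1,t_2)=\nu_q(t_1)-\nu_q(t_2),\qquad\psi_D(t_1,t_2)=\psi_1(t_1)-\psi_2(t_2).
\]
Both $\phi_i(b)$ are $3$-torsion, so the map $3\phi_*\circ j$ lifts to
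\[
\Phi\colon X\to D,\qquad\Phi(x:y:w)=\bigl([3](x^2,y,w),\ (2k)^{-3}[3](kw^2,ky,x)\bigr).
\]
The first and last coordinates of these two triples are
\begin{align*}
A_1&=x^{18}-96kx^{12}w^6+48k^2x^6w^{12}+64k^3w^{18},&W_1&=3x^2w(x^6+4kw^6),\\
A_2&=x^{18}+\tfrac34kx^{12}w^6-\tfrac32k^2x^6w^{12}+\tfrac1{64}k^3w^{18},&W_2&=\tfrac38xw^2(4x^6+kw^6).
\end{align*}
In particular,
\begin{equation}\label{eq:special}
\Phi(b)=\pm o,\qquad\Phi(0:\sqrt k:1)=\pm64\cdot o.
\end{equation}

\begin{lemma}\label{lem:theta}
There are an even integer $n>0$, an integer $\delta\neq0$, and a morphism $\vartheta\colon T\to D$ above $3n\phi_*$, with the following properties.
\begin{enumerate}[(a)]
\item We have $\vartheta(\lambda t)=\lambda^\delta\vartheta(t)$ and $\vartheta\circ\jt_0=[n]\circ\Phi$.
\item A point $t\in T(\Q_q)$ is integral if and only if $\nu_q(\vartheta(t))=0$.
\item On $T(\Z_p)$, the function $\psi_D(\vartheta(t))-\delta\psi(t_f)$ is a quadratic form in $\log\xi(t)$.
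\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\Pic J\to\Pic X$ embeds in $\Lambda\simeq\Z$. Both $T$ and $(3\phi_*)^*D$ are nonzero elements of it. Hence $T^{\otimes\delta}\simeq(3n\phi_*)^*D$ for some $\delta\ne0$ and even $n>0$. This torsor is symmetric, so $2\delta mc_f=0$. After replacing $(\delta,n)$ by $(4\delta,2n)$, we have $T^{\otimes\delta}=(\id,\delta mf)^*\calM$. This torsor has self-maps $[l]$.

Let $\theta\colon T^{\otimes\delta}\to D$ be the resulting morphism, scaled to preserve base points, and put $\vartheta(t)=\theta(t^{\otimes_2\delta})$. Two lifts of the same map from $X$ that agree at $b$ are equal. This gives (a). Similarly, $\theta$ commutes with every $[l]$.

Subtract from $\nu_q\circ\theta$ the valuation defined by the integral model of $T^{\otimes\delta}$. The difference descends to a continuous real function $\Delta$ on the compact group $J(\Q_q)$, with $\Delta(ly)=l^2\Delta(y)$. So $\Delta=0$, which gives (b).

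In the same way, $\psi_D\circ\theta-\psi$ descends to a locally analytic function on $J(\Q_p)$ with the same homogeneity. Its Taylor series in $\log y$ has only terms of degree two. By homogeneity it equals this quadratic form everywhere, which gives (c).
\end{proof}

Let $t\in T(\Z)$ lie above $a$, and write $\phi_*a=(a_1,a_2)$. By (b), some $[l]\vartheta(t)$ is represented by a pair of everywhere good triples. So $\psi_D(\vartheta(t))=9n^2(h_1(a_1)-h_2(a_2))$. Now apply (c) to these points and to $\jt_0(P)$, where $P\in X(\Q_p)$ has $\jt_0(P)$ integral. The quadratic form in the logarithm cancels, and the height equations of $\jt_0(P)$ become
\begin{equation}\label{eq:bielliptic}
\log a_i=\log\phi_i(P),\qquad h_1(a_1)-h_2(a_2)=\tfrac19\psi_D(\Phi(P)),\qquad a_i\in E_i(\Q)\otimes\Q_p.
\end{equation}

\subsection{A finite geometric set inside an infinite cohomological set}

\begin{theorem}\label{thm:43}
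Let $k=-43$ and $p=13$. Then $X(\Q_{13})_{\Geo}=X(\Q)=\{\infty_+,\infty_-\}$, and $X(\Q_{13})_{\Coh}$ contains a nonempty open subset of $X(\Q_{13})$.
\end{theorem}
\begin{proof}
\emph{Admissible lifts.} Let $P=(x:y:w)\in X(\Q_q)$, with $x,w\in\Z_q$ coprime. We show that $\nu_q(\Phi(P))=0$.
\begin{itemize}
\item If $q\nmid6k$, then $(x^2,y,w)$ and $(kw^2,ky,x)$ are good, and $2k$ is a unit.
\item If $q=3$, the equation modulo $9$ forces $3\mid w$. Then $y$ is a unit, and the same conclusion holds.
\item If $q=2$, the equation modulo $8$ forces $2\mid w$. If $q=43$, then $x$ is a unit. In both cases $(x^2,y,w)$ and $(A_2,*,W_2)$ are integral with unit first coordinate. They are good, because the singular point has $u=0$.
\end{itemize}
By Lemma~\ref{lem:theta}, the lift $\jt_0$ is integral at all local points. So the admissible lifts are $\pm\jt_0$, and $X(\Q_{13})_{\Coh}$ is the set of $P$ for which \eqref{eq:bielliptic} has a solution.

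\emph{Heights.} We use the points
\[
G=(1177/36,\,40355/216)\in E_1(\Q),\qquad R_1=(-12,11),\ R_2=(126,1415)\in E_2(\Q),
\]
and $R_1-R_2=(-65/9,\,1036/27)$. For each point $R$ in the table below, the multiple $lR$ has an everywhere good triple and reduces to the origin modulo $13$. Let $A$ be the numerator of $u(lR)$. Modulo $13^2$ we have $h_i(R)\equiv(\log A)/2l^2$ by \eqref{eq:approx}, and $\log(lR)\equiv-u(lR)/y(lR)$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$R$&$l$&$A\bmod169$&$h_i(R)/13\bmod13$&$\log(R)/13\bmod13$\\
\midrule
$G$&$7$&$95$&$11$&$10$\\
$R_1$&$3$&$116$&$6$&$7$\\
$R_2$&$3$&$25$&$10$&$10$\\
$R_1-R_2$&$3$&$64$&$12$&$10$\\
\bottomrule
\end{tabular}
\end{center}
So there is $R_0\in\Z_{13}R_1+\Z_{13}R_2$ with $\log R_0=0$ and $R_0\equiv R_1-2R_2$ modulo $13$. The form $H(\alpha,\beta)=h_2(\alpha R_1+\beta R_0)/13$ has coefficients in $\Z_{13}$, and
\[
H(\alpha,\beta)\equiv6\alpha^2+4\alpha\beta-\beta^2\pmod{13}.
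\]
This form is nondegenerate, so $R_1,R_0$ is a basis of $E_2(\Q)\otimes\Q_{13}$. In \eqref{eq:bielliptic}, write $a_1=\mu G$ and $a_2=\alpha R_1+\beta R_0$. The linear equations determine $\mu$ and $\alpha$, and leave $\beta$ free.

\emph{The affine residue disks.} Modulo $11$, the point $G$ has order $3$ in a group of order $12$. So $G\notin3E_1(\Q)$. Modulo $13$, it is the point $(2,2)$, of order $7$ in a group of order $21$. Hence $E_1(\Q)$ reduces onto the subgroup of order $7$. The affine points of this subgroup have $u\in\{2,5,6\}$, and none of these is a square modulo $13$.

Every $P\in X(\Q_{13})_{\Geo}$ has $\phi_1(P)\in\ol{E_1(\Q)}$. So it reduces to $\infty_+$ or $\infty_-$.

\emph{The disks at infinity.} Let $P=(1:y:w)$ with $w\neq0$ and $i=\ord_{13}w\geq1$. Then $A_1\equiv A_2\equiv1\pmod{w^6}$, and $W_1,W_2$ have valuations $i,2i$. So $\ord_{13}\mu=i-1$ and $\ord_{13}\alpha=2i-1$. By \eqref{eq:approx}, we have $\psi_D(\Phi(P))\in13^{6i}\Z_{13}$. Dividing the quadratic equation by $13\mu^2$ gives
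\[
H(\alpha/\mu,\beta/\mu)\equiv11\pmod{13},\qquad\alpha/\mu\in13\Z_{13}.
\]
This forces $\beta/\mu\in\Z_{13}$, and then $(\beta/\mu)^2\equiv2\pmod{13}$, which is impossible. So $P$ is not in the cohomological set. Together with the previous step and Theorem~\ref{thm:comparison}, this proves the first claim.

\emph{The disks at $x=0$.} Since $-43\equiv3^2\pmod{13}$, there are two residue disks of points $P=(x:y:1)$ with $x\in13\Z_{13}$. On them $13^2\mid W_1$, so $13\mid\mu$. By \eqref{eq:approx},
\[
\tfrac19\psi_D(\Phi(P))\equiv\tfrac1{18}\log(A_1/A_2)\equiv\tfrac23\log2\equiv11\cdot13\pmod{13^2}.
\]
The map $\phi_2$ sends each disk onto the kernel of reduction of $E_2(\Q_{13})$. So $\alpha\equiv3\pmod{13}$ on a nonempty open set of points $P$. For these points, the quadratic equation divided by $13$ reduces to $-H(3,\beta)\equiv11$, that is, $\beta(\beta+1)\equiv0$. By Hensel's lemma it has a solution $\beta\in\Z_{13}$. So all these points lie in $X(\Q_{13})_{\Coh}$.
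\end{proof}

\subsection{The sieve on the torsor is needed}
Now let $k=-28$. Then $r=g=\rho=2$. Each $E_i(\Q)$ is infinite, so $\ol{J(\Q)}$ has finite index in $J(\Q_p)$ for every $p$. Put
\[
F=\Q(\sqrt{-7}),\qquad z=(0:2\sqrt{-7}:1)\in X(F),\qquad Z=\phi_1(z).
\]
The point $Z$ has order $3$, and $\phi_2(z)=0$. The function $y+x^3-2\sqrt{-7}$ has divisor $3z-3b$, so $3j(z)=0$.

\begin{theorem}\label{thm:28}
For a set of primes $p$ of positive density, there is an embedding $F\to\Q_p$ such that $z\in X(\Q_p)_{\Coh}$ and $j(z)\in\ol{J(\Q)}$, but $z\notin X(\Q_p)_{\Geo}$.
\end{theorem}

We will prescribe the Frobenius at $p$ on $3$-adic fundamental groups. Let $Y$ be one of $E_i$, $C_i$, $C=C_1\times C_2$ or $D$. In this subsection, $\Pi_Y$ denotes the pro-$3$ fundamental group. It is a compact open subgroup of $U_Y=U_{Y,3}(\Q_3)$. Put $V=V_3E_1\oplus V_3E_2$.

Call $\tau\in G_\Q$ \defi{regular} if it fixes no nonzero vector of $V\oplus\Q_3(1)$. For regular $\tau$, the map $\omega\mapsto\omega^{-1}\tau(\omega)$ is a homeomorphism of $U_Y$, as one sees on the two graded pieces. Let $t$ be a point of $Y$ over a field fixed by $\tau$, and let $\gamma$ be a Kummer cocycle of $t$. Write $\gamma(\tau)=\omega^{-1}\tau(\omega)$, and put
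\[
\epsilon_\tau(t)=\omega\Pi_Y\in U_Y/\Pi_Y.
\]
This does not depend on the cocycle, and it is functorial for pointed morphisms.

Suppose that $\tau\in G_{\Q_p}$. Then $\epsilon_\tau$ is locally constant on $Y(\Q_p)$, because the Kummer map is continuous and $U_Y/\Pi_Y$ is discrete. If $p\neq3$, the map $\epsilon_\tau\colon E_i(\Q_p)\to E_i[3^\infty]$ is the projection of this profinite group onto its finite $3$-primary part. Indeed, the torsion point $\omega\Pi_{E_i}$ has Kummer cocycle $\tau\mapsto\tau\omega-\omega$, and $3$-divisible points have trivial class.

Choose $s\geq1$ such that each $sE_i(\Q)$ is infinite cyclic, generated by a point $G_i$ with an everywhere good triple $\tilde G_i$. Put $\tilde G=(\tilde G_1,\tilde G_2)\in C(\Q)$.

\begin{lemma}\label{lem:frob}
For every $\omega\in U_C$, the set of regular $\tau\in G_F$ with $\epsilon_\tau(\tilde G)=\omega\Pi_C$ is open and nonempty.
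\end{lemma}
\begin{proof}
Openness follows from continuity. The eigenspaces of $[2]$ split $\Lie U_C$ equivariantly as $V\oplus\Q_3(1)^2$. For $\lambda\in\Z_3^\times$, let $[\lambda]$ act on these summands by $\lambda$ and $\lambda^2$. By the Weil pairing, a Galois element that acts on $V$ by the scalar $\lambda$ acts on $U_C$ by $[\lambda]$. By Bogomolov's theorem \cite{Bog}, the scalars that occur in $G_F$ form an open subgroup of $\Z_3^\times$.

Let $\gamma$ be a Kummer cocycle of $\tilde G$. It is a homomorphism on the kernel $\mathcal H$ of the action of $G_F$ on $V$. We show that $\gamma(\mathcal H)$ is open, by the standard argument of Kummer theory \cite{Rib}.

The group $G_\Q/\mathcal H$ has a central element that acts by a scalar other than $1$, so $H^1(G_\Q/\mathcal H,V_3E_i)=0$. Hence the nonzero Kummer class of $G_i$ remains nonzero on $\mathcal H$. The span of the image of $\gamma(\mathcal H)$ in $V$ is therefore a subrepresentation with nonzero projection to both summands. These summands are irreducible and not isomorphic \cite{Fal}, so the span is $V$. Commutators then fill an open subgroup of the center, because each $C_i$ has nonzero degree. So $\gamma(\mathcal H)$ is open in $U_C$.

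On the elements $\tau\in G_F$ that act by a scalar $\lambda$, the map $\tau\mapsto(\gamma(\tau),\lambda)$ is a homomorphism to $U_C\rtimes\Z_3^\times$. By the above, its image is open. For $\lambda\neq1$ close to $1$, the image therefore contains $(\omega^{-1}[\lambda]\omega,\lambda)$. Any preimage $\tau$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:28}]
\emph{The point $z$ is in the cohomological set.} Embed $F$ in $\Q_2$, and choose $i\in\Z$ so that $\jt=2^i\jt_0$ is integral at $z\in X(\Q_2)$. At odd primes $\jt(b)$ is integral, so $\jt$ is admissible. By \eqref{eq:special} and Lemma~\ref{lem:theta}(a), we have $\vartheta(\jt(z))=2^{\delta i+6n^2}o$. Lemma~\ref{lem:theta}(b) at $q=2$ shows that the exponent vanishes. Thus
\[
\vartheta(\jt(z))=o\quad\text{in }D(F).
\]
For any embedding $F\to\Q_p$, Lemma~\ref{lem:theta}(b),(c) now show that $\jt(z)$ is integral and that $a=0$ solves its height equations. So $z\in X(\Q_p)_{\Coh}$.

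\emph{The choice of primes.} Choose $\omega_1\in U_{C_1}$ that maps to $Z\in U_{E_1}/\Pi_{E_1}$. The set $\{[l]\omega_1:l\in\Z\}$ is bounded, and $[l]$ acts on the center by $l^2$. So, after multiplying $\omega_1$ by a central element of large enough absolute value, we have
\begin{equation}\label{eq:large}
\text{the image of }([l]\omega_1,1)\text{ in $U_D$ is not in $\Pi_D$ whenever }\ord_3l\leq\ord_3(6ns).
\end{equation}
Apply Lemma~\ref{lem:frob} to $(\omega_1,1)$, and then Chebotarev's theorem. For a set of primes $p>7$ of positive density, we get an embedding $\ol\Q\to\ol\Q_p$ that sends $F$ into $\Q_p$, and a regular $\tau\in G_{\Q_p}$ with
\[
\epsilon_\tau(\tilde G)=(\omega_1,1)\Pi_C.
\]

\emph{The point $j(z)$ is in $\ol{J(\Q)}$.} We have $\epsilon_\tau(G_1)=Z$. So $Z$ is the $3$-primary component of $G_1$ in $E_1(\Q_p)$, and it lies in the closure of $\Z G_1$. Thus $\phi_*j(z)=(Z,-\phi_2(b))$ is a limit of rational points. Applying $\phi^*$ gives $2j(z)\in\ol{J(\Q)}$. Since $3j(z)=0$, we get $j(z)\in\ol{J(\Q)}$.

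\emph{The point $z$ is not in the geometric set.} Suppose that it is. By the uniqueness in Corollary~\ref{cor:Q}, we have $\jt(z)\in\ol{T(\Z)}$. Choose $t\in T(\Z)$ close to $\jt(z)$, and write
\[
\phi_*\xi(t)=(P_1,P_2),\qquad sP_i=l_iG_i.
\]
By local constancy, we may assume that $\epsilon_\tau(P_1)=Z$ and that $\epsilon_\tau([2s]\vartheta(t))$ is the trivial coset.

Let $G_0$ be the generator of $E_1(\Q)$ with $sG_0=G_1$. Then $P_1=l_1G_0$. We have $3s\,\epsilon_\tau(G_0)=0$ and $l_1\epsilon_\tau(G_0)\neq0$, so $\ord_3l_1\leq\ord_3s$.

The points $[s]\vartheta(t)$ and $([3nl_1]\tilde G_1,[3nl_2]\tilde G_2)$ of $D(\Q)$ lie in the same fiber. Every $\nu_q$ vanishes on both, so they differ by a sign. Hence
\[
[2s]\vartheta(t)=([6nl_1]\tilde G_1,[6nl_2]\tilde G_2).
\]
Applying $\epsilon_\tau$ shows that the image of $([6nl_1]\omega_1,1)$ lies in $\Pi_D$. This contradicts \eqref{eq:large}.
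\end{proof}

\end{document}
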